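# Strict products of multisymplectic observables and homotopy moment maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shahbazi and Zambon embedded the observables of two multisymplectic manifolds into those of their product, and constructed a product of homotopy moment maps. Their construction is not associative. We show that, after an $L_\infty$-isomorphism determined by any Riemannian metric, the linear part of their embedding is a strict morphism. This gives embeddings, and products of moment maps, that are strictly associative and commutative. Without a metric, we construct an associative product on all homotopy moment maps, and an associative and commutative product on the equivariant ones. Finally, we prove that no natural bilinear product on all homotopy moment maps has both properties.

## 1. Introduction

Let $\omega$ be a closed form of degree $p\ge2$ on a manifold $M$. A $(p-2)$-form $\alpha$ is *Hamiltonian* if $d\alpha=-\iota_{v_\alpha}\omega$ for some vector field $v_\alpha$. The $L_\infty$-algebra of observables $L(M)=L(M,\omega)$ of [R, Z] has the Hamiltonian forms in degree $0$ and $\Omega^{p-2-i}(M)$ in degree $-i<0$. Its only nonzero brackets are $l_1=d$ in negative degrees and, on elements of degree $0$,
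$$l_k(\alpha_1,\dots,\alpha_k)=\varsigma(k)\,\iota_{v_{\alpha_k}}\cdots\iota_{v_{\alpha_1}}\omega\quad(k\ge2),\qquad \varsigma(k)=-(-1)^{k(k+1)/2}.$$
A *(homotopy) moment map* for an action $x\mapsto v_x$ of a finite-dimensional Lie algebra $\mathfrak g$ is an $L_\infty$-morphism $f:\mathfrak g\to L(M)$ with $df_1(x)=-\iota_{v_x}\omega$ [CFRZ].

### Known results

Give $M_a\times M_b$ the form $\omega_a\wedge\omega_b$. Shahbazi and Zambon [SZ, Theorem 4.2] constructed an $L_\infty$-morphism $L(M_a)\oplus L(M_b)\to L(M_a\times M_b)$ with linear part
$$h(\alpha\oplus\beta)=\alpha\wedge\omega_b+(-1)^{p_a|\beta|}\omega_a\wedge\beta ,$$
where $|\beta|$ is the degree in $L(M_b)$. The map $h$ is injective when both forms are nonzero. They also constructed a product of moment maps [SZ, Theorem 2.3].

Call a family of such morphisms $H_{a,b}$ *associative* if
$$H_{a\times b,c}\circ(H_{a,b}\oplus\mathrm{id})=H_{a,b\times c}\circ(\mathrm{id}\oplus H_{b,c}).$$
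Call it *commutative* if $(-1)^{p_ap_b}$ times pullback by the flip $M_a\times M_b\to M_b\times M_a$ carries $H_{b,a}$ to $H_{a,b}$. We use the same terms for products of moment maps. They always mean equalities, not homotopies.

The product of [SZ] is commutative, but it is associative only up to inner equivalence [SZ, §2.2]. An associative product is obtained there only for moment maps that come from cocycles of the Cartan model, and only when the moment map determines the cocycle. The embedding is recalled in [Mi, Example 2.3.16], and I know of no later improvement of these results.

### New results

**Theorem A.** *Consider manifolds with a nowhere vanishing closed form of degree at least $2$, such as multisymplectic manifolds, and with an arbitrary Riemannian metric. Give products the product metric.*

*For each such $M$ there are an $L_\infty$-structure $L^\flat(M)$ on the complex underlying $L(M)$ and an $L_\infty$-isomorphism $\Theta:L(M)\to L^\flat(M)$, with $\Theta_1=\mathrm{id}$, such that:*

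1. *The map $h:L^\flat(M_a)\oplus L^\flat(M_b)\to L^\flat(M_a\times M_b)$ is a strict morphism.*
2. *The embeddings $H=\Theta^{-1}\circ h\circ(\Theta\oplus\Theta)$ are associative and commutative. Hence so is the product $H\circ(f^a\oplus f^b)$ of arbitrary moment maps. The metrics need not be invariant.*
3. *$\Theta$ commutes with restriction to open sets and with isometries preserving the forms.*

*For manifolds with volume forms, the same holds without any metric.*

In particular, every bracket of $L^\flat(M_a\times M_b)$ whose arguments come from the two factors, with both factors occurring, vanishes.

We next determine what is possible with no auxiliary structure. For an action $\mathbf M=(\mathfrak g,M)$, let $Z^p(\mathbf M)$ be the vector space of pairs consisting of a closed $p$-form and a moment map for it. A *morphism of actions* is a Lie algebra homomorphism together with an equivariant smooth map. Elements of $Z^p$ pull back along morphisms.

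A *natural product* is a family of bilinear maps
$$*:Z^p(\mathbf M)\times Z^{p'}(\mathbf M')\to Z^{p+p'}(\mathbf M\times\mathbf M')$$
that lifts the wedge product of forms and commutes with pullback in each variable. No formula or continuity is assumed, and the dependence on $p,p'$ is arbitrary. The product of [SZ] is natural.

**Theorem B.** *The following hold for arbitrary closed forms.*

1. *There is an explicit associative family of $L_\infty$-morphisms with linear part $h$. It induces an associative natural product of moment maps.*
2. *On equivariant moment maps there is an explicit natural product that is both associative and commutative. The transgression map from Cartan cocycles to equivariant moment maps is multiplicative for this product.*

Part 2 removes both restrictions of [SZ, §2.2]. It applies to every Hamiltonian action of a compact group, since moment maps can then be averaged. The next theorem shows that the two parts cannot be combined.

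**Theorem C.** *No natural product on all homotopy moment maps is both associative and commutative. This already fails for forms of even degree and two-step nilpotent Lie algebras acting on vector spaces by translations.*

We use the description of moment maps as primitives, due to [FLZ] and [RW]. The formula behind Theorem B(1) is the usual product of homotopies, as in the Deligne–Beilinson cup product [EV, §3]. Replacing a mapping cone by a space of paths is also standard; compare [FM]. Our main task is to choose the paths so that they are closed under multiplication.

## 2. Maurer–Cartan elements and paths

### 2.1 The Maurer–Cartan equation

We use the Koszul sign rule throughout. For an $L_\infty$-algebra $L$, the symmetric brackets on $L[1]$ are
$$Q_k(sx_1,\dots,sx_k)=(-1)^{k-1+\sum_i(k-i)|x_i|}\,s\,l_k(x_1,\dots,x_k).$$
Components of morphisms are shifted with the same sign.

Let $(A,\delta)$ be a finite-dimensional nilpotent $\mathbb Z$-graded commutative dg algebra. Then $\mathrm{MC}_L(A)$ is the set of $\varphi\in(A\otimes L[1])^0$ with $\delta\varphi+\sum_kQ_k(\varphi,\dots,\varphi)/k!=0$. We use the standard description of morphisms by their effect on these sets.

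**(Y)** *Morphisms of graded coalgebras $F:S^{\ge1}(L[1])\to S^{\ge1}(L'[1])$ correspond bijectively to maps $\mathrm{MC}_L(A)\to(A\otimes L'[1])^0$ natural in $A$, through $\varphi\mapsto\sum_kF_k(\varphi,\dots,\varphi)/k!$. The morphism $F$ is an $L_\infty$-morphism exactly when these maps land in $\mathrm{MC}_{L'}(A)$.*

This is Yoneda's lemma. Indeed, $\mathrm{MC}_L(A)$ is the set of dg coalgebra maps $A^*\to S^{\ge1}(L[1])$, and the target is the directed union of its finite-dimensional dg subcoalgebras. The correspondence respects composition, and $F_1$ is read off from algebras $A$ with zero product.

Now take $L=L(M,\omega)$, and put
$$C_+=A^{\ge1}\otimes\Omega(M),\qquad C=\Omega(M)\oplus C_+,\qquad D=\delta+d.$$
Then $C$ is a commutative dg algebra. We call the degree in $A$ the *weight*, and write $\varphi_m$ for the component of weight $m$.

The space $(A\otimes L[1])^0$ consists of those $\varphi\in C_+^{p-1}$ for which $\varphi_1=\sum a^i\otimes\alpha_i$ with all $\alpha_i$ Hamiltonian. For such $\varphi$, set
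$$\iota=\sum_i a^i\iota_{v_{\alpha_i}},\qquad \hat\omega=e^{-\iota}\omega .$$
The operator $\iota$ is a nilpotent derivation of degree $0$. Since contractions anticommute, $\hat\omega$ does not depend on the choice of Hamiltonian vector fields.

**Lemma 1.** *The Maurer–Cartan equation of $L(M,\omega)$ is*
$$D\varphi=\omega-\hat\omega.\tag{1}$$

*Proof.* We have $Q_1\varphi=d\varphi-d\varphi_1=d\varphi-\iota\omega$. For $k\ge2$, only $\varphi_1$ contributes to $Q_k(\varphi,\dots,\varphi)$. Moving the $a^i$ to the left costs the sign $(-1)^{k(k+1)/2}=-\varsigma(k)$, so
$$Q_k(\varphi,\dots,\varphi)=(-1)^k\sum a^{i_1}\cdots a^{i_k}\,\iota_{v_{\alpha_{i_k}}}\cdots\iota_{v_{\alpha_{i_1}}}\omega=(-\iota)^k\omega .$$
Summing over $k$ gives (1). ∎

For an action of $\mathfrak g$, take $A=\Lambda^{\ge1}\mathfrak g^*$ with the Chevalley–Eilenberg differential. Put $\iota=\sum\xi^i\iota_{v_i}$, where the $v_i$ are the vector fields of a basis of $\mathfrak g$ and the $\xi^i$ form the dual basis. By [FLZ, Proposition 2.5], moment maps $f$ correspond to solutions $\varphi\in C_+^{p-1}$ of (1), through $f_k=\varsigma(k)\varphi_k$.

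We therefore write elements of $Z^p$ as $(\omega,\varphi)$. A moment map is *equivariant* if $\varphi$ is invariant under the diagonal action on $C$. Two moment maps for $\omega$ are *inner equivalent* if they differ by an element of $D(C_+)$.

### 2.2 Proof of Theorem B(1)

For Maurer–Cartan elements $\varphi_a,\varphi_b$ of $L(M_a),L(M_b)$ over the same $A$, define
$$\varphi_a\triangleright\varphi_b=\varphi_a\,\hat\omega_b+(-1)^{p_a}\omega_a\,\varphi_b .\tag{2}$$
The linear part of this expression is
$$h(\varphi_a,\varphi_b)=\varphi_a\omega_b+(-1)^{p_a}\omega_a\varphi_b,$$
and the remaining terms have weight at least $2$.

If $\alpha$ and $\beta$ are Hamiltonian, so is $\alpha\omega_b+\omega_a\beta$, with vector field $v_\alpha+v_\beta$. The derivation attached to (2) is therefore $\iota_a+\iota_b$, and $\widehat{\omega_a\omega_b}=\hat\omega_a\hat\omega_b$. By (1), $\hat\omega_b$ is $D$-closed. Hence
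$$D(\varphi_a\triangleright\varphi_b)=(\omega_a-\hat\omega_a)\hat\omega_b+\omega_a(\omega_b-\hat\omega_b)=\omega_a\omega_b-\hat\omega_a\hat\omega_b .$$
By (Y), formula (2) defines an $L_\infty$-morphism with linear part $h$. On moment maps it is a natural product. Both bracketings of a triple product equal
$$\varphi_a\hat\omega_b\hat\omega_c+(-1)^{p_a}\omega_a\varphi_b\hat\omega_c+(-1)^{p_a+p_b}\omega_a\omega_b\varphi_c .$$
This proves associativity. ∎

Up to skew-symmetry, the only nonzero higher components of this morphism are
$$(\alpha,\beta_1,\dots,\beta_m)\longmapsto-(-1)^{m(p_a+|\alpha|)}\varsigma(m)\;\alpha\wedge\iota_{v_{\beta_m}}\cdots\iota_{v_{\beta_1}}\omega_b,$$
where $\alpha\in L(M_a)$ and the $\beta_i\in L(M_b)$ have degree $0$.

### 2.3 Paths

A *path* from $\omega$ is a pair $(X,\psi)$, where $\psi:[0,1]\to C_+^{p-1}$ is continuous with values in a finite-dimensional subspace, and
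$$X(0)=\omega,\qquad \dot X=-D\psi .$$
In particular $DX=0$. We put $\Psi(t)=\int_0^t\psi$ and say that the path *represents* $\Psi(1)$. This element solves (1) exactly when $X(1)=\hat\omega$.

The product of two paths is the path
$$(X_a,\psi_a)(X_b,\psi_b)=\bigl(X_aX_b,\ \psi_aX_b+(-1)^{p_a}X_a\psi_b\bigr).$$
This is multiplication of the expressions $X+dt\,\psi$, so it is associative and graded commutative.

**Lemma 2.** *If two paths represent Maurer–Cartan elements $\varphi_a,\varphi_b$, their product represents the Maurer–Cartan element*
$$\varphi_a\triangleright\varphi_b-(-1)^{p_a}D\int_0^1\Psi_a\psi_b\,dt .$$

*Proof.* Substitute $X_a(t)=\omega_a-D\int_0^t\psi_a$ and $X_b(t)=\hat\omega_b+D\int_t^1\psi_b$. The product then represents
$$\varphi_a\triangleright\varphi_b+\iint_{s<t}\bigl(\psi_a(s)\,D\psi_b(t)-(-1)^{p_a}D\psi_a(s)\,\psi_b(t)\bigr)\,ds\,dt,$$
which is the stated element. The correction term is exact and has weight at least $2$, so it changes neither side of (1). ∎

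Constant $\psi_a,\psi_b$ give the product of [SZ, Lemma 2.2]. So all products constructed in this paper are inner equivalent to theirs.

In particular, (2) is their product plus $\frac12(-1)^{p_a}D(\varphi_a\varphi_b)$. A footnote in [SZ, §2.2] says that adding a multiple of $D(\varphi_a\varphi_b)$ does not restore associativity. It does if the multiple may depend on the parity of $p_a$.

## 3. Proof of Theorem A

We write forms as operators applied to $\omega$, in a way compatible with products.

**Lemma 3.** *Let $V$ be a Euclidean space, let $0\ne\omega\in\Lambda^pV^*$, and put $\mathcal E=\mathrm{End}(\Lambda V^*)$. There is a canonical graded subspace $\mathcal S_\omega\subset\mathcal E$, depending smoothly on $\omega$ and the metric, such that:*

1. *the map $\sigma\mapsto\sigma\omega$ is an isomorphism $\mathcal S_\omega\to\Lambda V^*$;*
2. *the identity operator $1$ lies in $\mathcal S_\omega$;*
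3. *on an orthogonal sum $V_a\oplus V_b$ we have $\mathcal S_{\omega_a\omega_b}=\mathcal S_{\omega_a}\otimes\mathcal S_{\omega_b}$.*

*Proof.* Choose an orthonormal basis $e_i$ of $V$, and list the operators $e^i\wedge$ and $\iota_{e_i}$ as $\gamma_1,\dots,\gamma_{2\dim V}$. They generate the algebra $\mathcal E$. Their graded commutators are scalars, so the derivations $\partial_i=[\gamma_i,\cdot\,]$ of $\mathcal E$ anticommute.

For $I=\{i_1<\dots<i_r\}$, possibly empty, put $\partial_I=\partial_{i_1}\cdots\partial_{i_r}$. Define
$$(\sigma,\tau)_\omega=\sum_I\bigl\langle(\partial_I\sigma)\omega,(\partial_I\tau)\omega\bigr\rangle .$$
A change of orthonormal basis transforms the $\partial_I$ by an orthogonal matrix, so this form is independent of the basis. Operators of different degrees are orthogonal.

The form is positive definite. Its null space
$$N=\{\sigma:(\partial_I\sigma)\omega=0\text{ for all }I\}$$
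is graded and stable under each $\partial_i$. For homogeneous $\sigma$ we have $\sigma\gamma_i=\pm(\gamma_i\sigma-\partial_i\sigma)$. So the common kernel of the operators in $N$ is stable under every $\gamma_i$. It contains $\omega\neq0$, so it is all of $\Lambda V^*$. Thus $N=0$.

Let $\mathcal S_\omega$ be the orthogonal complement of $\mathrm{Ann}(\omega)=\{\sigma:\sigma\omega=0\}$. The map $\sigma\mapsto\sigma\omega$ is onto, which gives (1) and smoothness. Since $(\sigma,1)_\omega=\langle\sigma\omega,\omega\rangle$, we get (2).

For (3), identify $\mathcal E$ with the graded tensor product $\mathcal E_a\otimes\mathcal E_b$. For homogeneous operators,
$$\bigl(\partial_{I\sqcup I'}(\sigma\otimes\sigma')\bigr)(\omega_a\omega_b)=\pm(\partial_I\sigma)\omega_a\otimes(\partial_{I'}\sigma')\omega_b .$$
The sign depends on $\sigma,\sigma'$ only through their degrees. All terms of $(\sigma\otimes\sigma',\tau\otimes\tau')_{\omega_a\omega_b}$ vanish unless $|\sigma|=|\tau|$ and $|\sigma'|=|\tau'|$, and then the signs cancel. So the inner product on $\mathcal E$ is the tensor product of those on $\mathcal E_a$ and $\mathcal E_b$. Finally,
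$$\mathrm{Ann}(\omega_a\omega_b)=\mathrm{Ann}(\omega_a)\otimes\mathcal E_b+\mathcal E_a\otimes\mathrm{Ann}(\omega_b).$$
Taking orthogonal complements gives (3). ∎

Applied pointwise, the lemma gives a graded subbundle $\mathcal S\subset\mathrm{End}(\Lambda T^*M)$. For a volume form we may instead take the bundle of contractions by multivectors. It has properties (1)–(3) and needs no metric. The rest of the proof covers both cases.

**Distinguished paths.** Put
$$\Sigma=\bigoplus_{k\ge1}A^k\otimes\Gamma(\mathcal S^{-k-1}).$$
Its elements act on $C$ with degree $-1$ and raise the weight. The map $\sigma\mapsto\sigma\omega$ is a bijection $\Sigma\to C_+^{p-1}$. To $\sigma\in\Sigma$ attach the path
$$X_\sigma(t)=\exp(-t\,D\circ\sigma)\,\omega,\qquad\psi_\sigma(t)=\sigma X_\sigma(t).$$
The exponential is a finite sum. By induction on the weight, this is the only path from $\omega$ with $\psi=\sigma X$. It represents
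$$J(\sigma)=\sum_{k\ge0}\frac{(-1)^k}{(k+1)!}\,\sigma(D\circ\sigma)^k\omega .$$

The weight $m$ part of $J(\sigma)$ is $\sigma_m\omega$ plus terms involving only $\sigma_1,\dots,\sigma_{m-1}$. Hence $J:\Sigma\to C_+^{p-1}$ is a bijection, natural in $A$. Every $\varphi\in C_+^{p-1}$ is therefore represented by exactly one path $(X_\sigma,\psi_\sigma)$. We call these paths *distinguished*.

**Products of distinguished paths.** Let $\sigma_a\in\Sigma_a$ and $\sigma_b\in\Sigma_b$. By properties (2) and (3), the operator
$$\sigma=\sigma_a\otimes1+1\otimes\sigma_b$$
lies in the space $\Sigma$ of $M_a\times M_b$. Moreover,
$$\psi_{\sigma_a}X_{\sigma_b}+(-1)^{p_a}X_{\sigma_a}\psi_{\sigma_b}=\sigma\,(X_{\sigma_a}X_{\sigma_b}).$$
So the product of the two distinguished paths is the distinguished path of $\sigma$.

By Lemma 2 and (Y), the formula
$$H(\varphi_a,\varphi_b)=J\bigl(J^{-1}\varphi_a\otimes1+1\otimes J^{-1}\varphi_b\bigr)\tag{3}$$
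defines an $L_\infty$-morphism $L(M_a)\oplus L(M_b)\to L(M_a\times M_b)$. The distinguished path of $H(\varphi_a,\varphi_b)$ is the product of those of $\varphi_a$ and $\varphi_b$. Multiplication of paths is associative and graded commutative, so the family $H$ is associative and commutative.

**Strictness.** For a Maurer–Cartan element $\varphi$, put
$$\Theta(\varphi)=(J^{-1}\varphi)\,\omega .$$
This has the same weight one part as $\varphi$, so it lies in $(A\otimes L[1])^0$. It equals $\varphi$ when $A$ has zero product. By (Y), $\Theta$ is a coalgebra endomorphism of $S^{\ge1}(L[1])$ with $\Theta_1=\mathrm{id}$, and hence an automorphism.

Define $L^\flat(M)$ by transporting the codifferential of $L(M)$ along $\Theta$. Its unary bracket is unchanged. By (3),
$$\Theta\bigl(H(\varphi_a,\varphi_b)\bigr)=\Theta(\varphi_a)\,\omega_b+(-1)^{p_a}\omega_a\,\Theta(\varphi_b)=h(\Theta\varphi_a,\Theta\varphi_b).$$
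By (Y) again, $h=\Theta\circ H\circ(\Theta\oplus\Theta)^{-1}$ as coalgebra morphisms. The right side is an $L_\infty$-morphism $L^\flat(M_a)\oplus L^\flat(M_b)\to L^\flat(M_a\times M_b)$, and the left side has only a linear component. This proves parts 1 and 2. Part 3 holds because $\mathcal S$ is defined canonically at each point. ∎

## 4. Proof of Theorem B(2)

It suffices to multiply moment maps for a single action $(\mathfrak g,M)$, since one can first pull back along the projections of a product.

From now on, $q=t(1-t)$. Put
$$\mathcal L=\sum\xi^i\mathcal L_{v_i},\qquad\kappa=\sum(\delta\xi^i)\,\iota_{v_i}.$$
The Cartan relations give
$$[\iota,d]=\mathcal L,\qquad[\iota,\delta]=-\kappa,\qquad[\iota,\mathcal L]=2\kappa,\qquad[\iota,\kappa]=0.$$
Therefore
$$e^{t\iota}De^{-t\iota}=d+\delta+t\mathcal L-q\kappa .\tag{4}$$
Since $\sum\xi^i\mathrm{ad}^*_i=2\delta$, every invariant $\mu\in C$ satisfies $\mathcal L\mu=-2\delta\mu$. For such $\mu$,
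$$De^{-t\iota}\mu=e^{-t\iota}(d+\dot q\,\delta-q\kappa)\mu .\tag{5}$$

Call a path *balanced* if it has the form
$$X(t)=e^{-t\iota}\sum_{m\ge0}q^{m/2}P_m,\qquad\psi(t)=e^{-t\iota}\sum_{m\ge1}q^{(m-1)/2}\mu_m,\tag{6}$$
with $P\in C^p$ and $\mu\in C_+^{p-1}$ invariant and independent of $t$. It represents
$$T\mu:=\sum_{m\ge1}\int_0^1q^{(m-1)/2}e^{-t\iota}\mu_m\,dt .$$
The operator $T:C_+\to C_+$ is triangular for the weight, with positive scalars on the diagonal. So it is invertible. It commutes with the action of $\mathfrak g$, and with that of a group $G$ if one acts.

**Lemma 4.** *Every equivariant moment map $(\omega,\varphi)$ is represented by exactly one balanced path. It is given by $\mu=T^{-1}\varphi$ and*
$$P_0=\omega,\qquad P_1=0,\qquad P_{m+1}=-\tfrac2{m+1}\,\delta\mu_m\quad(m\ge1).\tag{7}$$

*Proof.* Uniqueness holds because $T$ is injective and $\psi$ determines $X$.

For existence, take any invariant $\mu$ and define $P,X,\psi$ by (7) and (6). Then $X(0)=\omega$ and $X(1)=\hat\omega$. Compute $\dot X+D\psi$ using (5). The terms containing $\dot q$ cancel by (7), leaving
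$$\dot X+D\psi=e^{-t\iota}\sum_{m\ge1}q^{(m-1)/2}\rho_m,\qquad\rho=d\mu-\kappa\mu-\iota P.\tag{8}$$
Integration gives $T\rho=\hat\omega-\omega+DT\mu$. For $\mu=T^{-1}\varphi$ this vanishes by (1). Hence $\rho=0$, and $(X,\psi)$ is a path. ∎

Both $e^{-t\iota}$ and multiplication of weight $m$ by $q^{m/2}$ are algebra homomorphisms. So a product of balanced paths is balanced, with
$$P=P^aP^b,\qquad\mu=\mu^aP^b+(-1)^{p_a}P^a\mu^b.\tag{9}$$
It ends at $\hat\omega_a\hat\omega_b=\widehat{\omega_a\omega_b}$. Therefore
$$\varphi_a*\varphi_b=T\bigl(\mu^aP^b+(-1)^{p_a}P^a\mu^b\bigr)$$
is an equivariant moment map for $\omega_a\omega_b$. The formula is bilinear and commutes with pullback. By Lemma 4, the balanced path of $\varphi_a*\varphi_b$ is the product of the balanced paths of the factors. Hence $*$ is associative and commutative.

**Cartan cocycles.** Let $u^i$ be the degree two generators of $S\mathfrak g^*$. A Cartan cocycle is an invariant element $\Xi(u)\in S\mathfrak g^*\otimes\Omega(M)$ of degree $p$ with $d\Xi=\sum u^k\iota_{v_k}\Xi$. Put
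$$\omega=\Xi(0),\qquad P=\Xi(\delta\xi),\qquad\mu=-\sum_i\xi^i\,\frac{\partial\Xi}{\partial u^i}(\delta\xi).$$
These elements are invariant, and Euler's identity gives (7). Differentiating the cocycle equation with respect to $u^i$ gives $d\mu=\iota P+\kappa\mu$. By (8), formula (6) defines a balanced path from $\omega$ to $\hat\omega$.

Thus $T\mu$ is an equivariant moment map, which we call the *transgression* of $\Xi$. This is an integral form of the construction in [CFRZ, §6]. By the Leibniz rule, the pair $(P,\mu)$ of a product $\Xi^a\Xi^b$ is given by (9). Hence transgression is multiplicative. ∎

## 5. Proof of Theorem C

Throughout this section, closed forms have even degree, so the elements $\varphi$ are odd.

### 5.1 A normal form for natural products

A *flat action* is an action of a Lie algebra with $[\mathfrak g,[\mathfrak g,\mathfrak g]]=0$ on a finite-dimensional vector space $V$ by constant vector fields. We use only morphisms that are affine on $V$, and only the subspaces $Z^p_{\rm pol}$ of pairs with polynomial coefficients. Flat actions integrate to actions of nilpotent groups, so the proof also covers products defined only for group actions.

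**Lemma 5.** *Let $*$ be a natural product. There are unique constants $c^{ij}_{ml}=c^{ij}_{ml}(p,p')$ with the following property. For flat actions and $z=(\omega,\varphi)\in Z^p_{\rm pol}$, $z'=(\omega',\varphi')\in Z^{p'}_{\rm pol}$, the moment map of $z*z'$ is*
$$\varphi\hat\omega'+\omega\varphi'-DB(z,z'),\qquad B(z,z')=\sum c^{ij}_{ml}\,(\iota^i\varphi_m)(\iota^j\varphi'_l).\tag{10}$$
*The sum is over $m,l\ge1$ and $i,j\ge0$ with $m+i<p$ and $l+j<p'$.*

*If $*$ is commutative and $p=p'$, the constants $c_{ml}:=c^{00}_{ml}$ satisfy*
$$c_{ml}+c_{lm}=1.\tag{11}$$

*Proof.* Let $\mathcal N_p^{m,j}$ be the space of linear maps $Z^p_{\rm pol}(\mathfrak g,V)\to\Lambda^m\mathfrak g^*\otimes\Omega^j(V)$ natural in the flat action. Their direct sum $\mathcal N_p$, graded by $m+j$, is a complex under composition with $D$.

*Step 1: universal actions.* Let $\mathbf F_{m,j}$ be the action on $\mathbb R^{m+j}$ of the free two-step nilpotent Lie algebra on $e_1,\dots,e_m$, with $e_k$ acting by $\partial_k=\partial/\partial y_k$. Given a flat action, a point $y\in V$, elements $x_1,\dots,x_m\in\mathfrak g$ and vectors $w_1,\dots,w_j\in V$, there is a unique morphism $\chi$ from $\mathbf F_{m,j}$ with
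$$0\mapsto y,\qquad e_k\mapsto x_k,\qquad\partial_{m+k}\mapsto w_k.$$
So each $N\in\mathcal N_p^{m,j}$ has the form
$$N(z)(x_1,\dots,x_m)\big|_y(w_1,\dots,w_j)=\ell(\chi^*z)\tag{12}$$
for a unique linear functional $\ell$ on $Z^p_{\rm pol}(\mathbf F_{m,j})$.

Rescaling the coordinates, together with the corresponding generators, gives automorphisms of $\mathbf F_{m,j}$. They induce a multigrading in which $\xi^k,y_k,dy_k$ have multidegree $\epsilon_k$, and the generator dual to $[e_k,e_l]$ has multidegree $\epsilon_k+\epsilon_l$.

By naturality, $\ell$ factors through the component $Y_p^{m,j}$ of $Z^p_{\rm pol}(\mathbf F_{m,j})$ of multidegree $(1,\dots,1)$. This component is finite-dimensional. Also, $\ell$ is alternating under $S_m\times S_j$.

Conversely, every alternating functional on $Y_p^{m,j}$ defines a natural map by (12). Indeed, the right side of (12) is polynomial in $(y,x,w)$ and homogeneous of degree one in each $x_k$ and $w_k$. So it is multilinear in these arguments, and it is alternating.

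Apply the same argument to $\mathbf F_{m,j}\times\mathbf F_{m',j'}$. The components of a natural bilinear map
$$Z^p_{\rm pol}(\mathbf M)\times Z^{p'}_{\rm pol}(\mathbf M')\to C(\mathbf M\times\mathbf M')$$
correspond to functionals on $Y_p^{m,j}\otimes Y_{p'}^{m',j'}$ that are alternating in each factor. By finite-dimensionality, the complex of natural bilinear maps is $\mathcal N_p\otimes\mathcal N_{p'}$.

*Step 2: low degrees.* Put $n=p-1$. For a monomial of degree $k$, the entries of its multidegree sum to at least $k$. Equality holds only for monomials in the $\xi^i$ $(i\le m)$ and the $dy_i$. Hence $\mathcal N_p$ vanishes in degrees below $n$.

If $m+j=n$, then $Y_p^{m,j}$ lies in the span of the pairs $(0,\theta_1\cdots\theta_n)$, where each $\theta_k$ is $\xi^k$ or $dy_k$ and at least one $\xi$ occurs. Up to sign, these monomials form $m$ orbits under $S_m$, according to the number of $\xi$'s. Therefore
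$$\dim\mathcal N_p^{m,n-m}\le m.\tag{13}$$

*Step 3: the maps $z\mapsto D\iota^i\varphi_m$, for $m\ge1$ and $m+i\le n$, are linearly independent.* Suppose that $\sum a_{im}D\iota^i\varphi_m=0$ for all $z$. Let the abelian Lie algebra $\mathbb R^n$ act by $\partial_1,\dots,\partial_n$ on the space with coordinates $y_0,\dots,y_n$. Here $D=d$ preserves the weight.

For $1\le m<n$, take
$$\omega=0,\qquad\varphi=\xi^{n-m+1}\cdots\xi^n\,y_1\,dy_1\cdots dy_{n-m}.$$
The elements $D\iota^i\varphi$ with $1\le i\le n-m$ are nonzero and have distinct weights. So $a_{im}=0$ for $i\ge1$.

Next put $\beta=dy_1\cdots dy_n$, and take $\omega=dy_0\,\beta$ and $\varphi=y_0(\beta-e^{-\iota}\beta)$. The elements $D\varphi_m$ with $1\le m\le n$ are nonzero and have distinct weights. So $a_{0m}=0$.

*Step 4: conclusion.* By (13) and Step 3, the maps $\iota^i\varphi_m$ form a basis of $\mathcal N_p$ in degree $p-1$, and $D$ is injective there. So $\mathcal N_p$ has no cohomology in degrees below $p$. By the Künneth formula, $\mathcal N_p\otimes\mathcal N_{p'}$ has none in degrees below $p+p'$.

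The difference between $\triangleright$ and $*$ is a cocycle of degree $p+p'-1$ in this complex. It therefore equals $DB$ for some $B$ of degree $p+p'-2$. This is the lowest degree of the complex, so $B$ is unique and has the form (10).

If $*$ is commutative, then
$$D\bigl(B(z,z')-B(z',z)\bigr)=\varphi(\hat\omega'-\omega')+(\omega-\hat\omega)\varphi'=D(\varphi\varphi').$$
By uniqueness, $B(z,z')-B(z',z)=\varphi\varphi'$. Since $\varphi'_l\varphi_m=-\varphi_m\varphi'_l$, this gives (11). ∎

From now on, assume that $*$ is associative and commutative.

### 5.2 Powers of the symplectic plane

Let the Heisenberg algebra, with $[e_1,e_2]=e_3$, act on $\mathbb R^2$ by $\partial_1,\partial_2,0$. Put
$$x_0=dy_1dy_2,\qquad x_1=\iota x_0=\xi^1dy_2-\xi^2dy_1,\qquad x_2=\tfrac12\iota x_1=\xi^1\xi^2,$$
$$f=\xi^2y_1-\xi^1y_2+\xi^3 .$$
Then $Dx_i=0$, $Df=x_1-x_2$ and $\iota x_2=\iota f=0$. So $z_0=(x_0,f)$ lies in $Z^2_{\rm pol}$.

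The span $R$ of $f,x_0,x_1,x_2$ is stable under $D$, $\iota$ and the weight projections. The element $z_0$ is represented by the path
$$X_1(t)=x_0-t(x_1-x_2),\qquad\psi_1(t)=f.$$
Let $\mathcal P_r=(X_r,\psi_r)$ be the $r$-th power of this path, on $(\mathbb R^2)^r$. Let $z_0^r$ be the $r$-th $*$-power of $z_0$.

**Lemma 6.** *The differential $D$ is injective on the odd symmetric tensors in $R^{\otimes r}$. The path $\mathcal P_r$ represents $z_0^r$.*

*Proof.* Identify symmetric tensors with the graded symmetric power of $R$. Its odd elements are $fg$, with $g$ in the polynomial ring $\mathbb R[x_0,x_1,x_2]$. We have $D(fg)=(x_1-x_2)g$, which proves injectivity.

By (10) and induction, the moment map of $z_0^r$ lies in $R^{\otimes r}$. It is symmetric by associativity and commutativity, and so is $\int_0^1\psi_r$. Both solve (1), so they are equal. ∎

Call a path $\mathcal P'$ representing $z'$ *good* if $\mathcal P'\mathcal P_r$ represents $z'*z_0^r$ for every $r\ge1$. By Lemma 6, each $\mathcal P_k$ is good. By associativity, if $\mathcal P'$ is good then so is $\mathcal P'\mathcal P_k$.

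For $z'\in Z^{p'}_{\rm pol}$ and $1\le m<p$, put
$$U^p_mz'=\sum_{j,l}c^{0j}_{ml}(p,p')\,\iota^j\varphi'_l .$$
For odd $m$, define the polynomials
$$w_m=\frac{q^{(m-1)/2}}{\int_0^1q^{(m-1)/2}\,dt},\qquad W_m(t)=\int_0^tw_m .$$

**Lemma 7.** *Suppose that $z'$ has a good path $(X',\psi')$. If $m$ is odd and $2m\le p$, then*
$$U^p_mz'=\int_0^1W_m\,\psi'\,dt .$$

*Proof.* Write $p=2r$ and $m=2j+1$. By commutativity, $\mathcal P_r\cdot(X',\psi')$ represents $z_0^r*z'$. Comparing Lemma 2 with (10) shows that
$$\Delta=B(z_0^r,z')-\int_0^1\Psi_r\psi'\,dt$$
is $D$-closed. It is a sum of tensors whose first factors are symmetric elements of $R^{\otimes r}$ of degree $2r-1$. The part of $D\Delta$ with first factor of degree $2r$ is $(D\otimes1)\Delta$. So $\Delta=0$ by Lemma 6.

Using the basis dual to $f,x_0,x_1,x_2$, put
$$K=x_0^*\otimes x_2^*+x_2^*\otimes x_0^*-2\,x_1^*\otimes x_1^*,\qquad\lambda=f^*\otimes K^{\otimes j}\otimes(x_0^*)^{\otimes(r-m)}.$$
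Each of $f^*$, $x_0^*$ and $K$ vanishes on the image of $\iota$. For $K$, this follows from $\iota(x_0\otimes x_1)=x_1\otimes x_1+2x_0\otimes x_2$ and symmetry. Hence $\lambda\circ\iota=0$. Also, $\lambda$ vanishes outside weight $m$.

Since $K(X_1\otimes X_1)=2q$, we have $\lambda(\psi_r)=(2q)^j$. Applying $\lambda$ to the first factor of $\Delta=0$ gives
$$\Bigl(\int_0^1(2q)^j\Bigr)\,U^p_mz'=\int_0^1\Bigl(\int_0^t(2q)^j\Bigr)\psi'(t)\,dt,$$
which is the claim. ∎

### 5.3 Trivial actions

For a trivial action, any $D$-closed polynomial $\alpha\in C_+^{p-1}$ gives an element $(0,\alpha)\in Z^p_{\rm pol}$. Formula (10) becomes
$$(0,\alpha)*z'=\Bigl(0,\ \alpha\hat\omega'-D\sum_m\alpha_m\,U^p_mz'\Bigr).\tag{14}$$
Call $(0,\alpha)$ *pure of weight $m$* if $\alpha=\alpha_m$. Nonzero pure elements exist for $1\le m<p$: take an abelian Lie algebra and a constant form. For a pure element of weight $m$,
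$$(0,\alpha)*z_0^k=\bigl(0,\alpha\,E^p_m(k)\bigr),\qquad E^p_m(k):=X_k(1)+DU^p_m(z_0^k).\tag{15}$$

We say that $E_m^p$ *has density* $w$, for a polynomial $w(t)$, if
$$E^p_m(k)=\int_0^1wX_k\,dt\qquad\text{for all }k\ge1.$$
The weight zero component of this equation gives $\int_0^1w=1$. By (15), the path $(0,w\alpha)$ is then good for every pure $(0,\alpha)\in Z^p_{\rm pol}$ of weight $m$.

Apply Lemma 7 to $\mathcal P_k$, use $D\psi_k=-\dot X_k$, and integrate by parts. This shows:
$$E^p_m\text{ has density }w_m\qquad(m\text{ odd},\ 2m\le p).\tag{16}$$
Now apply Lemma 7 to a pure element of odd weight $l$. Since $W_m(1-t)=1-W_m(t)$ and $w_l(1-t)=w_l(t)$, we get
$$c_{ml}(p,p')=\int_0^1W_mw_l\,dt=\tfrac12\qquad(m,l\text{ odd},\ 2m\le p,\ 2l\le p').\tag{17}$$

**Lemma 8.** *Let $m$ be odd with $2(m+2)\le p$, and suppose that $E^{p'}_l$ has density $w$. With $c=c(p,p')$, we have for all $k\ge1$*
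$$(c_{m+1,l}-c_{ml})\,E^{p+p'}_{m+l+1}(k)+(c_{m+2,l}-c_{m+1,l})\,E^{p+p'}_{m+l+2}(k)=\int_0^1(W_{m+2}-W_m)\,w\,X_k\,dt .$$

*Proof.* Let $s\in\{m,m+1\}$. Choose a trivial flat action and a polynomial element $\eta$, of weight $s$ and degree $p-2$, with $\nu:=\delta d\eta\ne0$. For example, take the direct sum of the Heisenberg algebra and $\mathbb R^{s-1}$. Let $\eta$ be the product of $\xi^3$, a generator of $\Lambda^{s-1}(\mathbb R^{s-1})^*$, and a non-closed polynomial form of degree $p-2-s$.

Put $a=(0,d\eta+\delta\eta)\in Z^p_{\rm pol}$. For any $z'$ with $\omega'=0$, formula (14) shows that the moment map of $a*z'$ is
$$\nu\,(U^p_{s+1}-U^p_s)z'+d\eta\;DU^p_sz'+\delta\eta\;DU^p_{s+1}z'.\tag{18}$$
Let $b=(0,\beta)\in Z^{p'}_{\rm pol}$ be nonzero and pure of weight $l$. By (18),
$$a*b=\bigl(0,(c_{s+1,l}-c_{sl})\,\nu\beta\bigr),$$
which is pure of weight $s+l+1$.

Compute $(a*b)*z_0^k$ by (15), and $a*(b*z_0^k)$ by (18). Comparing the terms whose first tensor factor has degree $p$ gives
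$$(c_{s+1,l}-c_{sl})\,\beta\,E^{p+p'}_{s+l+1}(k)=(U^p_{s+1}-U^p_s)(b*z_0^k).$$
Add these equations for $s=m$ and $s=m+1$. The right side becomes $(U^p_{m+2}-U^p_m)(b*z_0^k)$. The element $b*z_0^k$ has the good path $(0,w\beta X_k)$, so Lemma 7 evaluates this expression. Cancelling the tensor factor $\beta$ gives the result. ∎

### 5.4 The contradiction

Direct integration gives
$$W_3-W_1=q\,(2t-1),\qquad W_5-W_3=3q^2(2t-1).$$

First apply Lemma 8 with $(p,p',m,l)=(6,4,1,1)$, and put $\gamma=c_{21}(6,4)-\frac12$. By (16) and (17),
$$\gamma\,\bigl(E_3^{10}(k)-E_4^{10}(k)\bigr)=\int_0^1q\,(2t-1)X_k\,dt .$$
For $k=1$ the right side is nonzero, because $\int_0^1tq(2t-1)\,dt>0$. Hence $\gamma\ne0$, and $E^{10}_4$ has density
$$w_4:=w_3-\gamma^{-1}q\,(2t-1).$$

Next apply Lemma 8 with $p=p'=10$, $m=3$ and $k=1$, once for $l=3$ and once for $l=4$. Add the two equations:
$$(c_{43}-c_{33})E^{20}_7(1)+(c_{53}+c_{44}-c_{43}-c_{34})E^{20}_8(1)+(c_{54}-c_{44})E^{20}_9(1)=\int_0^1 3q^2(2t-1)(w_3+w_4)X_1\,dt .$$
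By (17), $c_{53}=\frac12$. By (11), $c_{44}=\frac12$ and $c_{43}+c_{34}=1$. So the coefficient of $E_8^{20}(1)$ is zero.

Apply a linear functional on $R$ that sends $X_1(t)$ to $2t-1$. By (16), it kills $E^{20}_7(1)$ and $E^{20}_9(1)$, since $w_7$ and $w_9$ are symmetric under $t\mapsto1-t$. The same symmetry removes the term containing $\gamma^{-1}$ on the right. We are left with
$$0=6\int_0^1q^2(2t-1)^2\,w_3\,dt .$$
The integral is positive. This contradiction proves Theorem C. ∎

## 6. Two final remarks

The existence statement of [SZ, Theorem 2.3] has an exact converse, which follows from the cohomological criterion of [FLZ, RW].

**Proposition 9.** *Let $\mathfrak g_a$ and $\mathfrak g_b$ preserve closed forms $\omega_a$ and $\omega_b$. The product action has a moment map for $\omega_a\wedge\omega_b$ if and only if both factors have moment maps, or one factor has a moment map and its form is exact.*

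*Proof.* By (4) at $t=1$, the element $\hat\omega$ is $D$-closed. Since $C=\Omega(M)\oplus C_+$ as complexes, equation (1) is solvable exactly when $[\hat\omega]=[\omega]$ in $H(C)$. The weight zero part of $[\hat\omega]$ is always $[\omega]$.

The Künneth map is injective, so the condition for the product is
$$[\hat\omega_a]\otimes[\hat\omega_b]=[\omega_a]\otimes[\omega_b].$$
If both sides vanish, then $[\hat\omega_i]=0=[\omega_i]$ for some $i$. If they are equal and nonzero, each $[\hat\omega_i]$ is a multiple of $[\omega_i]\neq0$, and the weight zero part shows that the multiple is $1$. Conversely, either alternative implies the displayed equation. ∎

The proof of Theorem C uses bilinearity and degenerate forms, whereas the construction of Theorem A is nonlinear in $\omega$. Theorem A shows that no metric is needed for volume forms. I do not know whether the metric can be removed for all nondegenerate forms.
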